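\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mulog}{\mu_{\log}}
\newcommand{\ed}{\overset{(d)}{=}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ct}{\widetilde{C}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Recovering a residual allocation model]{Small counts and discovery times\\ determine a residual allocation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A residual allocation model, or Bernoulli sieve, gives the integer $k$ the random probability $P_k=H_k\prod_{i<k}(1-H_i)$, where the $H_i$ are independent copies of $H\in(0,1)$. This article shows in two ways that the distribution of $H$ can be recovered after the labels $k$ have been erased. First, let $-\log(1-H)$ be non-lattice with finite mean, and let $K_j$ be the limit in distribution of the number of values seen exactly $j$ times in a large sample. The one-dimensional distributions of the $K_j$, for $j$ in any set with $\sum 1/j=\infty$, determine the distribution of $H$. It follows that these counts are Poisson, or pairwise independent, only in the GEM$(0,\theta)$ model, which answers a question of Pitman and Yakubovich. Zero correlation is not enough: for each $\theta$ there is another model with the same limiting means and covariances. Second, with no assumption on $H$, an explicit formula recovers its distribution almost surely from the times at which new values appear in one infinite sample. So the exchangeable partitions, and the stick-breaking priors, defined by different distributions of $H$ are mutually singular.
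\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H_1,H_2,\ldots$ be independent copies of a random variable $H\in(0,1)$, and write $W:=1-H$ and $W_i:=1-H_i$. The random probabilities
\begin{equation}\label{ram}
P_k:=W_1\cdots W_{k-1}H_k\qquad(k=1,2,\ldots)
\end{equation}
form the \emph{residual allocation model} (RAM) with \emph{factor} $H$, studied also under the names \emph{stick-breaking} and \emph{Bernoulli sieve} \cite{G04,GIM}. Let $X_1,X_2,\ldots$ be conditionally i.i.d.\ with distribution $P_\bullet=(P_1,P_2,\ldots)$, and view $X_i$ as the box which receives ball $i$. When $H$ is beta$(1,\theta)$ this is the GEM$(0,\theta)$ model, and the partition of the balls by boxes obeys the Ewens sampling formula.

In species sampling one sees which balls share a box, but not the labels of the boxes. Two standard summaries of such data are the \emph{small counts}
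\[
K_{j:n}:=\text{the number of boxes holding exactly $j$ of the first $n$ balls}\qquad(j\ge1),
\]
and the \emph{discovery times} $1=D_1<D_2<\cdots$, which are the indices $n$ such that $X_n\notin\{X_1,\ldots,X_{n-1}\}$. The latter are the jump times of the species accumulation curve $n\mapsto\sum_jK_{j:n}$. The small counts obey the following limit theorem.

\begin{theorem}[Gnedin, Iksanov and Roesler {\cite[Lemma 3.2, Theorem 3.4]{GIR}}]\label{thm:gir}
Suppose that
\begin{equation}\label{nonlat}
\log W\text{ is non-lattice and }\mulog:=\E(-\log W)<\infty .
\end{equation}
Then as $n\to\infty$ the finite-dimensional distributions of $K_{\bullet:n}$ converge to those of the sequence $K_\bullet$ described in Section \ref{sec:boxes}, and $\E K_j=1/(j\mulog)$.
\end{theorem}

For GEM$(0,\theta)$ the $K_j$ are independent Poisson variables with means $\theta/j$ \cite{ABT}. Pitman and Yakubovich \cite[Corollary 1.4]{PY} characterized that model by the limiting gaps between order statistics of the sample, and asked \cite[\S4.4]{PY} for similar converses to the independence and the Poisson distribution of the $K_j$. The gaps record the order of the boxes, and their limit laws are explicit functions of the moments of $H$. The small counts ignore the order, and outside the GEM case no explicit form of their limit laws is available \cite[\S5]{GIM}.

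The first result here solves the general inverse problem behind that question. Call a set $J$ of positive integers a \emph{M\"untz set} if $\sum_{j\in J}1/j=\infty$. Examples are the integers beyond any given bound, an arithmetic progression, and the primes.

\begin{theorem}\label{thm:main}
Let $K_\bullet$ and $K'_\bullet$ be the limiting small counts for two factors $H$ and $H'$ which satisfy \eqref{nonlat}, and let $J$ be a M\"untz set. If $K_j\ed K'_j$ for each $j\in J$, then $H\ed H'$.
\end{theorem}

No joint distributions enter the hypothesis. Both of the requested converses follow, in a stronger form.

\begin{corollary}\label{crl:gem}
Assume \eqref{nonlat}, and let $J$ be a M\"untz set. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ is beta$(1,\theta)$ for some $\theta>0$;
\item[(ii)] $K_j$ has a Poisson distribution for each $j\in J$;
\item[(iii)] the $K_j$ with $j\in J$ are pairwise independent;
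\item[(iv)] $\E(K_i\,|\,K_j)=\E K_i$ for all $i>j$ in $J$.
\end{itemize}
\end{corollary}

Condition (iv) cannot be relaxed to zero covariance, even if the variances are also those of Poisson variables.

\begin{theorem}\label{thm:cov}
For every $\theta>0$ there is a factor $H$ which satisfies \eqref{nonlat} and does not have the beta$(1,\theta')$ distribution for any $\theta'$, such that
\[
\E K_j=\operatorname{Var}K_j=\theta/j,\qquad \operatorname{Cov}(K_i,K_j)=0\qquad(i,j\ge1,\ i\ne j).
\]
\end{theorem}

Theorem \ref{thm:main} concerns distributions, which are observable only through repeated experiments. The second main result needs just one infinite sample, and makes no moment or non-lattice assumption. Put
\begin{equation}\label{psi}
M(t):=\E W^t,\qquad h(t):=\log\frac{M(t)}{1-M(t)},\qquad \Psi(\rho):=\int_0^\rho h(t)\,dt .
\end{equation}
The function $\Psi$ determines $M$ by differentiation, and so determines the distribution of $H$.

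\begin{theorem}\label{thm:one}
Let $H$ have any distribution on $(0,1)$. Let either $x_k:=1/D_k$ for all $k$, or let $x_1\ge x_2\ge\cdots$ be the decreasing rearrangement of $P_\bullet$. Then for each $\rho>0$, almost surely,
\begin{equation}\label{inversion}
\lim_{r\to\infty}\frac1r\log\ \lim_{n\to\infty}\frac1n\sum_{1\le i_1<\cdots<i_r\le n}
\left(\frac{(x_{i_1}\cdots x_{i_r})^{1/r}}{x_{i_1}+\cdots+x_{i_r}}\right)^{\!\rho}=\frac{\Psi(\rho)}{\rho}.
\end{equation}
\end{theorem}

\begin{corollary}\label{crl:sing}
Any two different distributions of $H$ on $(0,1)$ give mutually singular distributions to each of the following:
\begin{itemize}
\item the species accumulation curve;
\item the exchangeable partition of the positive integers generated by the sample;
\item the ranked frequencies;
\item the random measure $\sum_kP_k\delta_{U_k}$, for real i.i.d.\ $U_k$ with a continuous distribution, independent of $P_\bullet$.
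\end{itemize}
\end{corollary}

One part of Corollary \ref{crl:gem} has a version which needs no model at all.

\begin{proposition}\label{prp:free}
Let $K_{j:n}$ count the blocks of size $j$ in the restriction to $\{1,\ldots,n\}$ of an arbitrary exchangeable partition of the positive integers. Suppose the finite-dimensional distributions of $K_{\bullet:n}$ converge to those of a sequence of independent finite random variables $K_\bullet$. Then there is $\theta\ge0$ such that $K_j$ is Poisson$(\theta/j)$ for all $j$.
\end{proposition}

The closest earlier results are these. Gnedin and Pitman \cite{GP} showed that the distribution of the partition of a finite sample determines the decrement matrix of a regenerative composition. That argument uses the partition of a fixed sample, and does not apply to the limit $K_\bullet$. Nacu \cite{Nacu} showed that the \emph{distribution} of the discovery times determines that of an exchangeable partition, and that discoveries are independent only in the Ewens case. Within the GEM$(0,\theta)$ family, Corollary \ref{crl:sing} follows from the theorem of Korwar and Hollander \cite{KH} that the accumulation curve is almost surely asymptotic to $\theta\log n$. For more general factors, the law of the iterated logarithm \cite{IJB} brings in the mean and variance of $\log W$. Theorem \ref{thm:one} shows that the same curve holds the entire distribution.

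Theorems \ref{thm:main} and \ref{thm:one} have a common source. The $r$th factorial moment of $K_j$ is, up to a known factor, the value at $s=j$ of an analytic function $C_r(s)$. The inner limit in \eqref{inversion} is a function of the same kind, evaluated at $s=\rho/r$. For small $s$ the function $C_r(s)$ sees boxes over a range of order $1/s$ on the logarithmic scale. On that scale the displacement of the boxes from their natural order has negligible effect, even on large deviations, and what is left is the renewal process with spacings $-\log W_i$.

The fact that large deviations of a renewal counting process invert the Laplace transform of its spacings is classical; see Glynn and Whitt \cite{GW}. The view of $(-\log P_k)$ as a perturbed random walk is standard in work on the sieve \cite{GIM}, and exponential moments for such walks are studied in \cite{AIM}. The passage from integer to real $s$ is the usual complex-variable proof of M\"untz's theorem.

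\section{Preliminaries}

\subsection{The limiting boxes}\label{sec:boxes}

Assume \eqref{nonlat} and put $\theta:=1/\mulog$. The limit in Theorem \ref{thm:gir} is constructed in \cite{GIR} as follows. Take a stationary renewal process on the whole line, with spacings distributed as $-\log W$, and map it to $(0,\infty)$ by $t\mapsto e^{-t}$. The intervals between the image points are the boxes. The balls are the points of an independent Poisson process of rate $1$, and $K_j$ is the number of boxes containing exactly $j$ balls. So, given the boxes, their contents are independent, and a box of length $y$ holds $j$ balls with probability
\[
\pi_j(y):=y^je^{-y}/j! .
\]
Let $(y_b,\,b\in\mathbb Z)$ be the lengths of the boxes, listed from right to left. The right endpoints have intensity $\theta\,dx/x$, and the process regenerates at each of them. Hence Campbell's formula reads
\begin{equation}\label{campbell}
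\E\sum_{b\in\mathbb Z}G(y_b,y_{b+1},\ldots)=\theta\int_0^\infty\E\,G(xP_1,xP_2,\ldots)\,\frac{dx}{x}
\end{equation}
for every measurable $G\ge0$.

\subsection{Sums over sets of boxes}\label{sec:sums}

A slightly wider setting covers both versions of Theorem \ref{thm:one}. Let $(W_k,B_k)$ be i.i.d.\ copies of a pair $(W,B)$ with values in $(0,1)\times(0,1]$. Let $\eps_k$ be i.i.d.\ and independent of these pairs, and either all equal to $1$ or standard exponential. Put
\begin{equation}\label{zdef}
A_k:=B_k/\eps_k,\qquad R_0:=1,\qquad R_k:=W_1\cdots W_k,\qquad Z_k:=R_{k-1}A_k ,
\end{equation}
and $A:=A_1$, identifying $W$ with $W_1$. The choice $B_k=H_k$, $\eps_k=1$ gives $Z_\bullet=P_\bullet$.

For a positive sequence $x$ and a finite nonempty set $I$ of indices, let
\[
x_I:=\sum_{i\in I}x_i,\qquad w(x,I):=\prod_{i\in I}\frac{x_i}{x_I}\le1 .
\]
Multiplying $x$ by a constant does not change $w(x,I)$. Let $\II_r$ be the collection of $r$-element sets of positive integers which contain $1$, and define
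\begin{equation}\label{cdef}
C_r(s):=\E\sum_{I\in\II_r}w(Z,I)^s\qquad(s>0).
\end{equation}
Without the denominators $x_I$, such sums can be computed exactly. The next lemma is a version, with real exponents, of the product formula for regenerative compositions \cite{GP}.

\begin{lemma}\label{lmm:prod}
For $s>0$ and measurable $g\ge0$,
\begin{equation}\label{prod}
\E\sum_{I\in\II_r}\prod_{i\in I}R_{i-1}^s\,g(A_i)
=\frac{\prod_{k=0}^{r-1}\E\,[g(A)W^{ks}]}{\prod_{k=1}^{r-1}(1-M(ks))}.
\end{equation}
If the sum is extended to all $r$-element sets, the result is multiplied by $1/(1-M(rs))$.
\end{lemma}

\begin{proof}
Fix $I$. An index $m$ which is followed by exactly $k$ elements of $I$ contributes the factor $g(A_m)W_m^{ks}$ if $m\in I$, and $W_m^{ks}$ otherwise. These factors are independent. Summing over the lengths of the runs of indices between consecutive elements of $I$ gives the geometric series in \eqref{prod}. A run before the first element gives one more series, with ratio $M(rs)$.
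\end{proof}

To express mixed moments, take $Z_\bullet=P_\bullet$ and put
\[
\Ct_r(a,s):=\E\sum_{I\in\II_{r+1}}\ \sum_{l\in I}\Big(\frac{P_l}{P_I}\Big)^{a}\prod_{k\in I\setminus\{l\}}\Big(\frac{P_k}{P_I}\Big)^{s}.
\]

\begin{lemma}\label{lmm:mom}
Assume \eqref{nonlat}, and take $Z_\bullet=P_\bullet$ and $\theta=1/\mulog$. For all $i,j,r\ge1$,
\begin{align}
\label{mom1}\E\binom{K_j}{r}&=\frac{\theta\,\Gamma(rj)}{(j!)^r}\,C_r(j),\\
\label{mom2}\E\left[\big(K_i-r\ind(i=j)\big)\binom{K_j}{r}\right]&=\frac{\theta\,\Gamma(i+rj)}{i!\,(j!)^r}\,\Ct_r(i,j).
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{mom1} is the mean number of sets of $r$ boxes holding $j$ balls each. Classify these sets by their rightmost box and apply \eqref{campbell}. This gives
\[
\theta\,\E\sum_{I\in\II_r}\int_0^\infty\prod_{k\in I}\pi_j(xP_k)\,\frac{dx}{x},
\]
and the integral equals $\Gamma(rj)\,w(P,I)^j/(j!)^r$. The left side of \eqref{mom2} counts the choices of $r$ boxes with $j$ balls and one further box with $i$ balls. It is evaluated in the same way.
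\end{proof}

\subsection{The function $\Psi$}

The function $M$ in \eqref{psi} is convex and decreases strictly from $M(0)=1$ to $0$. In particular
\begin{equation}\label{concave}
1-M(s)\ge s\,(1-M(1))\qquad(0\le s\le1).
\end{equation}
So $h$ is continuous on $(0,\infty)$, decreases from $+\infty$ to $-\infty$, and is integrable near $0$. Thus $\Psi$ is finite and concave. Define
\[
\Psi^*(v):=\sup_{\rho\ge0}\,\big(\rho\log v+\Psi(\rho)\big)\qquad(v>0).
\]
This is a finite, non-negative, convex function of $\log v$, and therefore continuous. Moreover
\begin{equation}\label{legendre}
\Psi^*(v)=\rho\log v+\Psi(\rho)\qquad\text{if }v=e^{-h(\rho)}.
\end{equation}

\section{Proofs}

Theorems \ref{thm:main} and \ref{thm:one} both rest on the following proposition. The limit it describes does not depend on $B$ or on the $\eps_k$.

\begin{proposition}\label{prp:key}
In the setting of Section \ref{sec:sums}, $C_r(s)<\infty$ for all $r\ge1$ and $s>0$, and
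\begin{equation}\label{key}
\lim_{r\to\infty}\frac1r\log C_r(\rho/r)=\frac{\Psi(\rho)}{\rho}\qquad(\rho>0).
\end{equation}
\end{proposition}

The upper bound comes from an estimate for a generating function, uniform in the length of the stick.

\begin{lemma}\label{lmm:gf}
Fix $v>0$. For $0<s\le1/2$ let $\varphi(y):=y^se^{-y}$, and put
\[
f(x):=\E\prod_{k\ge1}\big(1+v\varphi(xZ_k)\big),\qquad F(s):=\sup_{x>0}f(x).
\]
Then $F(s)<\infty$, and $\limsup_{s\downarrow0}\,s\log F(s)\le\Psi^*(v)$.
\end{lemma}

\begin{proof}
Note that $0\le\varphi\le1$. Let $F_n:=\sup\{f(x):0<x\le e^n\}$ for $n\ge0$.

\emph{Step 1: the range $x\le1$.} Here $\varphi(xZ_k)\le Z_k^s$, so
\[
F_0\le1+\sum_{r\ge1}v^re_r,\qquad\text{where }e_r:=\E\sum_{|I|=r}\prod_{i\in I}Z_i^s .
\]
Let $\gamma_s:=\E\,\eps_1^{-s}$, which is $1$ or $\Gamma(1-s)$ and tends to $1$ as $s\downarrow0$. Since $B\le1$, we have $\E[A^sW^t]\le\gamma_sM(t)$. By Lemma \ref{lmm:prod} and the monotonicity of $h$ and $M$,
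\[
e_r\le\frac{\gamma_s^r}{1-M(rs)}\exp\Big(\sum_{k=1}^{r-1}h(ks)\Big)
\le\frac{\gamma_s^r}{1-M(s)}\exp\Big(\frac{\Psi((r-1)s)}{s}\Big).
\]
For any $u>0$ the last exponential is at most $u^{1-r}e^{\Psi^*(u)/s}$. Hence
\[
F_0\le1+\frac{u\,e^{\Psi^*(u)/s}}{1-M(s)}\sum_{r\ge1}\Big(\frac{v\gamma_s}{u}\Big)^r .
\]
Taking $u>v\gamma_s$ shows that $F_0<\infty$. Now fix $u>v$, let $s\downarrow0$ using \eqref{concave}, and then let $u\downarrow v$. This gives
\begin{equation}\label{step1}
\limsup_{s\downarrow0}\,s\log F_0\le\Psi^*(v).
\end{equation}

\emph{Step 2: from $F_n$ to $F_{n+1}$.} For $k\ge0$ let
\[
\sigma_k:=\min\{m\ge1:W_{k+1}\cdots W_{k+m}\le e^{-1}\}.
\]
For every $\lambda>0$ we have $\P(\sigma_0>m)\le e^\lambda M(\lambda)^m$, and $M(\lambda)\to0$ as $\lambda\to\infty$. So all exponential moments of $\sigma_0$ are finite.

Take $e^n<x\le e^{n+1}$, and let $\tau:=\min\{k:xR_k\le e^n\}$. Then $\tau\le\sigma_0$, and $\tau\le k+\sigma_k$ for every $k$. The i.i.d.\ triples $(W_k,B_k,\eps_k)$ start afresh after the stopping time $\tau$. Together with $\varphi\le1$, this yields
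\[
f(x)\le F_n\,\E\prod_{k\le\tau}\big(1+v\varphi(xZ_k)\big)
\le F_n\Big(1+v\,\E\sum_{k\le\tau}\varphi(xZ_k)\,(1+v)^{\sigma_k}\Big).
\]
If $k\le\tau$ then $e^n<xR_{k-1}\le e^{n+1}$, so $\varphi(xZ_k)\le e^s\varphi(e^nA_k)\le2\varphi(e^nA_k)$. The event $\{k\le\tau\}$, the variable $A_k$ and the variable $\sigma_k$ are independent, since they depend on disjoint sets of triples. Therefore
\[
F_{n+1}\le F_n(1+c\,\delta_n),\qquad \delta_n:=\E\,\varphi(e^nA),\qquad c:=2v\,\E\sigma_0\ \E(1+v)^{\sigma_0},
\]
where $c$ depends on neither $n$ nor $s$. Iteration gives
\begin{equation}\label{step2}
F(s)\le F_0\exp\Big(c\sum_{n\ge0}\delta_n\Big).
\end{equation}

\emph{Step 3: the sum of the $\delta_n$.} Consider $\sum_{n\ge0}\varphi(e^nA)$. At most $1+|\log A|$ of its terms have $e^nA\le1$. Each of these is at most $1$, and their sum is also at most $1/(1-e^{-s})\le2/s$. For $y>1$ we have $\varphi(y)\le ye^{-y}$, which is decreasing. So the other terms add up to at most $\sum_{m\ge0}e^m\exp(-e^m)<1$. Thus
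\[
s\sum_{n\ge0}\delta_n\le s+\E\min\{2,\ s(1+|\log A|)\}.
\]
The right side is finite, and tends to $0$ as $s\downarrow0$ by bounded convergence. The lemma follows from \eqref{step1} and \eqref{step2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:key}]
Let $0<s\le1/2$ and $v>0$, and keep the notation of Lemma \ref{lmm:gf}. For $I\in\II_r$,
\[
\Gamma(rs)\,w(Z,I)^s=\int_0^\infty\prod_{i\in I}\varphi(xZ_i)\,\frac{dx}{x}.
\]
Expanding the product on the right below shows that
\[
\sum_{I\in\II_r}\prod_{i\in I}\varphi(xZ_i)\le v^{1-r}\varphi(xA_1)\prod_{k\ge2}\big(1+v\varphi(xZ_k)\big).
\]
Given the first triple, the product over $k\ge2$ has mean $f(xW_1)\le F(s)$. Also $\int_0^\infty\varphi(xA_1)\,dx/x=\Gamma(s)$. Hence
\begin{equation}\label{upper}
\Gamma(rs)\,C_r(s)\le\Gamma(s)\,v^{1-r}F(s).
\end{equation}
Since $C_r$ is non-increasing, it is finite on $(0,\infty)$. Put $s=\rho/r$ and $v=e^{-h(\rho)}$ in \eqref{upper}. As $s\log\Gamma(s)\to0$, Lemma \ref{lmm:gf} and \eqref{legendre} give
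\[
\limsup_{r\to\infty}\frac\rho r\log C_r(\rho/r)\le\Psi^*(v)-\rho\log v=\Psi(\rho).
\]

For the lower bound, fix $0<\delta<1$ and choose $L>1$ with $\P(A\notin[1/L,L])\le\delta M(\rho)$. Let $s=\rho/r$ and $g(a):=a^s\ind(1/L\le a\le L)$. For $0\le t\le\rho$,
\[
\E[g(A)W^t]\ge L^{-s}\big(M(t)-\delta M(\rho)\big)\ge L^{-s}(1-\delta)M(t).
\]
If $A_i\le L$ for all $i\in I$, then $Z_I\le rL$. So $w(Z,I)^s\ge(rL)^{-\rho}\prod_{i\in I}R_{i-1}^s\,g(A_i)$ always holds, and Lemma \ref{lmm:prod} gives
\[
C_r(\rho/r)\ge(rL^2)^{-\rho}(1-\delta)^r\exp\Big(\sum_{k=1}^{r-1}h(k\rho/r)\Big).
\]
Because $h$ is monotone and integrable on $(0,\rho]$, the sum is $r\Psi(\rho)/\rho+o(r)$. Let $r\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Z_\bullet=P_\bullet$, and mark quantities derived from $H'$ with a prime. Since $0<w\le1$ and $C_r$ is finite on $(0,\infty)$, formula \eqref{cdef} defines an analytic function on $\Re s>0$, with $|C_r(s)|\le C_r(\Re s)$. In particular it is bounded on $\Re s>1/2$.

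Equality of the means of $K_j$ and $K'_j$ gives $\theta=\theta'$. Then \eqref{mom1} gives $C_r(j)=C'_r(j)$ for all $r\ge1$ and $j\in J$. By Lemma \ref{lmm:muntz} in the Appendix and the identity theorem, $C_r(s)=C'_r(s)$ for all $s>0$. Now \eqref{key} shows that the two factors have the same function $\Psi$, hence the same function $M$. So the bounded variables $1-H$ and $1-H'$ have the same moments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:gem}]
Condition (i) implies (ii) and (iii) by \cite{ABT}, and (iii) obviously implies (iv). If (ii) holds, the Poisson means must be $\theta/j$ with $\theta=1/\mulog$. Comparison with GEM$(0,\theta)$ by Theorem \ref{thm:main} then gives (i).

It remains to derive (ii) from (iv). Fix $j\in J$ and $r\ge1$, and for $\Re a>1/2$ put
\[
Q(a):=\frac{\theta}{(j!)^r}\,a(a+1)\cdots(a+rj-1)\,\Ct_r(a,j)-\theta\,\E\binom{K_j}{r}.
\]
On this half-plane $\Ct_r(a,j)$ is analytic, with modulus at most $(r+1)C_{r+1}(1/2)$. So $Q(a)/a^{rj}$ is bounded and analytic there. By \eqref{mom2} and (iv), for $i\in J$ with $i>j$,
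\[
Q(i)=i\,\E\left[K_i\binom{K_j}{r}\right]-\theta\,\E\binom{K_j}{r}=0 .
\]
These $i$ form a M\"untz set, so $Q\equiv0$ by Lemma \ref{lmm:muntz}. By \eqref{mom2} with $i=j$, the equation $Q(j)=0$ says that
\[
j(r+1)\,\E\binom{K_j}{r+1}=\theta\,\E\binom{K_j}{r}.
\]
Starting from $\E K_j=\theta/j$, induction gives $\E\binom{K_j}{r}=(\theta/j)^r/r!$ for all $r$. These moments determine the Poisson$(\theta/j)$ distribution.
\end{proof}

The examples for Theorem \ref{thm:cov} are solutions of a distributional equation. A fixed point argument involving the stationary delay distribution was used for another purpose in \cite{FKMP}.

\begin{lemma}\label{lmm:fix}
For every $\theta>0$ there is a factor $H\in(0,1)$ with $\mulog=1/\theta$ and $\E(1/H)<\infty$, such that
\begin{equation}\label{fix}
\log\frac{H}{1-H}\ed S+\log H,
\end{equation}
where $S$ is independent of $H$ and has the stationary delay density $\theta\,\P(-\log W>y)$ at $y>0$.
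\end{lemma}

\begin{proof}
Let $\nu$ be any probability distribution on the closed interval $[0,1]$. Let $H$ have distribution $\nu$, and put $\xi:=-\log(1-H)\in[0,\infty]$. Define the distribution of $S\in[0,\infty]$ by
\[
\P(S\le y):=\min\Big\{1,\ \theta\int_0^y\P(\xi>t)\,dt\Big\}\qquad(0\le y<\infty).
\]
Let $V_1,V_2,\ldots$ be independent copies of $e^{-S}$, and put
\[
\Sigma:=1+V_1+V_1V_2+\cdots .
\]
Whatever $\nu$ may be,
\[
\E V_1=\int_0^\infty e^{-y}\,\P(S\le y)\,dy\le\kappa:=\int_0^\infty e^{-y}\min\{1,\theta y\}\,dy<1,
\]
so $\E\Sigma\le1/(1-\kappa)$. Let $T(\nu)$ be the distribution of $1/\Sigma$.

The map $T$ is weakly continuous. Indeed, if $\nu_n\to\nu$, then $\P(\xi>t)$ converges for almost every $t$, so $\P(S\le y)$ converges for every $y$. Hence $V_1$ and each partial sum of $\Sigma$ converge in distribution. The remainder after $m$ terms has mean at most $\kappa^m/(1-\kappa)$, uniformly in $n$, so $\Sigma$ converges in distribution too. The probability distributions on $[0,1]$ form a compact convex set, so $T$ has a fixed point by the Schauder--Tychonoff theorem. For this fixed point $H\ed1/\Sigma$, so $H>0$ and $\E(1/H)<\infty$.

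We claim that $\E\xi=1/\theta$. If $\E\xi<1/\theta$, then $\P(V_1=0)>0$. This makes $\P(H=1)>0$ and $\E\xi=\infty$, a contradiction. If $\E\xi>1/\theta$, there is a finite $y_0$ with $\theta\int_0^{y_0}\P(\xi>t)\,dt=1$. Then $S\le y_0$, so $\Sigma\ge1/(1-e^{-y_0})$, and so $\xi\le y_0$ almost surely. This gives $\E\xi=\int_0^{y_0}\P(\xi>t)\,dt=1/\theta$, again a contradiction.

Thus $H<1$ almost surely, and $S$ has the stated density. Finally $\Sigma-1=V_1\Sigma'$, where $\Sigma'$ is a copy of $\Sigma$ independent of $V_1$. Taking logarithms gives \eqref{fix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Take $H$ from Lemma \ref{lmm:fix}. By \eqref{fix} it has a density, so \eqref{nonlat} holds, and $\E K_j=\theta/j$. It is not beta$(1,\theta')$, because for that distribution $\E(1/H)=\infty$.

For $k\ge2$ write
\[
L_k:=\log\frac{P_1}{P_k}=\log\frac{H_1}{W_1}-\sum_{m=2}^{k-1}\log W_m-\log H_k .
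\]
The terms on the right are independent. By \eqref{fix},
\[
L_k\ed\Big(S-\sum_{m=2}^{k-1}\log W_m\Big)+\Delta,
\]
where $\Delta$ is independent of the bracket and is the difference of two independent copies of $\log H$. As $k$ varies, the brackets are the points of a stationary renewal process on $(0,\infty)$, whose mean measure is $\theta\,dy$. So
\[
\sum_{k\ge2}\P(L_k\in dz)=\theta\,\P(\Delta<z)\,dz\qquad(z\in\mathbb R).
\]
Since $\Delta$ is symmetric, $\P(\Delta<z)+\P(\Delta<-z)=1$ for almost every $z$. With $q(z):=e^{iz}/(1+e^z)^{i+j}$, for positive integers $i$ and $j$, it follows that
\[
\Ct_1(i,j)=\E\sum_{k\ge2}\big(q(L_k)+q(-L_k)\big)=\theta\int_{-\infty}^\infty q(z)\,dz=\theta\,\frac{\Gamma(i)\Gamma(j)}{\Gamma(i+j)}.
\]
By \eqref{mom2} with $r=1$, $\E[(K_i-\ind(i=j))K_j]=\theta^2/(ij)$. This gives the asserted variances and covariances.
\end{proof}

The next lemma shows that $C_r(s)$ can be read from the unordered values of $Z_\bullet$.

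\begin{lemma}\label{lmm:erg}
In the setting of Section \ref{sec:sums}, $Z_k\to0$ almost surely. If $Z^\downarrow$ is the decreasing rearrangement of $Z_\bullet$, then for each $r\ge1$ and $s>0$, almost surely
\begin{equation}\label{erg}
\lim_{n\to\infty}\frac1n\sum_{I\subset\{1,\ldots,n\},\ |I|=r}w(Z^\downarrow,I)^s=C_r(s).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\E\sum_kZ_k^{1/2}=\E A^{1/2}/(1-M(1/2))<\infty$. Let $\mathcal A_n$ be the set of indices of the $n$ largest $Z_k$, with ties broken by index. The sum in \eqref{erg} is the sum of $w(Z,I)^s$ over the $r$-element subsets $I$ of $\mathcal A_n$.

Fix $\delta>0$, and consider the events $\{Z_i>\sup_{k>i+m}Z_k\}$ for $i\ge1$. They are successive shifts of a single event defined by the i.i.d.\ triples. Their common probability tends to $1$ as $m\to\infty$, so choose $m$ to make it exceed $1/(1+\delta)$. By the ergodic theorem, for all large $n$ at least $n$ of these events occur among the indices $i\le(1+\delta)n-m$. Each such $Z_i$ exceeds every $Z_k$ with $k>(1+\delta)n$. So almost surely, for all large $n$,
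\begin{equation}\label{ranks}
\mathcal A_n\subset[1,(1+\delta)n],\qquad\text{and hence}\qquad|\{1,\ldots,n\}\setminus\mathcal A_n|\le\delta n .
\end{equation}

Next put
\begin{equation}\label{ydef}
Y_k:=\sum_{|I|=r,\ \min I=k}w(Z,I)^s .
\end{equation}
By scale invariance of $w$, this is a stationary ergodic sequence with finite mean $C_r(s)$. By \eqref{ranks} the sum in \eqref{erg} is eventually at most $\sum_{k\le(1+\delta)n}Y_k$. So the upper limit in \eqref{erg} is at most $(1+\delta)C_r(s)$, for every $\delta>0$.

For the lower limit, let $Y_k^{(\ell)}\le2^\ell$ be the part of the sum \eqref{ydef} with $I\subset\{k,\ldots,k+\ell\}$. Since $\delta$ is arbitrary in \eqref{ranks}, all but $o(n)$ indices $k\le n$ satisfy $\{k,\ldots,k+\ell\}\subset\mathcal A_n$. So by the ergodic theorem the lower limit is at least $\E Y_1^{(\ell)}$, which increases to $C_r(s)$ as $\ell\to\infty$.
\end{proof}

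\begin{proof}[Proof of Theorem \ref{thm:one}]
The summand in \eqref{inversion} is $w(x,I)^{\rho/r}$, for $I=\{i_1,\ldots,i_r\}$. For the ranked frequencies, the result is therefore the combination of Lemma \ref{lmm:erg} and Proposition \ref{prp:key}, with $B_k=H_k$ and $\eps_k=1$.

For the discovery times, throw the balls at the times of an independent Poisson process $N$ of rate $1$. Box $k$ is first hit at time $\eps_k/P_k$, where the $\eps_k$ are standard exponential, independent of each other and of $P_\bullet$. The reciprocals of these times are the $Z_k$ of \eqref{zdef}, with $B_k=H_k$. So the $k$th discovery occurs at time $T_k:=1/Z_k^\downarrow$, and $D_k=N(T_k)$. By the strong law for $N$,
\[
x_k/Z_k^\downarrow=T_k/N(T_k)\to1\qquad\text{almost surely.}
\]

It suffices to show that \eqref{erg} remains true with $x$ in place of $Z^\downarrow$. Fix $c>1$, and choose a random $k_0$ so that $x_k/Z_k^\downarrow\in[1/c,c]$ for $k>k_0$. If $\min I>k_0$, the ratio $w(x,I)/w(Z^\downarrow,I)$ lies in $[c^{-2r},c^{2r}]$. For the other sets $I$ this ratio is bounded by a finite random constant. The sum of $w(Z^\downarrow,I)^s$ over all those other sets is at most $Y_1+\cdots+Y_l<\infty$, where $l:=\max\mathcal A_{k_0}$. So they contribute nothing to either limit. Let $c\downarrow1$, and apply Proposition \ref{prp:key}.
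\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:sing}]
For each distribution of $H$, consider the Borel set of sequences $x$ for which \eqref{inversion} holds for all rational $\rho>0$. By continuity, the values of $\Psi$ at the rationals determine $\Psi$, so different distributions of $H$ give disjoint sets. By Theorem \ref{thm:one}, both $(1/D_k)$ and the ranked frequencies lie almost surely in the set belonging to $H$. The discovery times are a function of the accumulation curve, and of the partition. The ranked frequencies are almost surely the ranked atom sizes of the random measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:free}]
Let $K_\bullet(t)$ be the counts for a sample whose size is an independent Poisson$(t)$ variable, so that $K_\bullet(t)$ also converges in distribution to $K_\bullet$. By Kingman's representation \cite{King}, given the positive frequencies $p_i$ of the partition, the corresponding blocks have independent Poisson$(tp_i)$ sizes, and any other blocks are singletons. So $K_1(t)$ dominates a sum of conditionally independent indicators with conditional mean $\Lambda(t):=\sum_i\pi_1(tp_i)$. Chebyshev's inequality gives $\P(\Lambda(t)>\lambda)\le2\,\P(K_1(t)\ge\lambda/2)$ for $\lambda\ge8$. Thus $\Lambda(t)$ is tight as $t\to\infty$.

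Fix $j\ge1$ and $0<c<1$. Keeping each ball independently with probability $c$ turns the sample with parameter $t$ into one with parameter $ct$. A block of size $k\ge j$ is reduced to size $j$ with probability
\[
b_k:=\binom kjc^j(1-c)^{k-j}.
\]
For $m\ge j$, the conditional mean number of blocks reduced to size $j$ from a size larger than $m$ is at most $\eta_m\Lambda(ct/2)$, where
\[
\eta_m:=\sup_{y>0}\ \frac{\pi_j(cy)}{\pi_1(cy/2)}\sum_{l>m-j}\pi_l\big((1-c)y\big).
\]
The ratio here is bounded and vanishes as $y\to\infty$, so $\eta_m\to0$ as $m\to\infty$. Hence the probability that there is any such block tends to $0$ as $t\to\infty$ and then $m\to\infty$. Put $\psi_k(u):=-\log\E(1-u)^{K_k}$. Passing to the limit and using independence, we obtain
\begin{equation}\label{thin}
\psi_j(u)-\psi_j(uc^j)=\sum_{k>j}\psi_k(ub_k)\qquad(0<u<1).
\end{equation}

Let $m_k:=\E K_k\le\infty$. Both $\psi_k(u)/u$ and $\psi_k'(u)$ tend to $m_k$ as $u\downarrow0$. Divide \eqref{thin} by $1-c$, keep only the term $k=j+1$ on the right, and let $c\uparrow1$. This gives
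\begin{equation}\label{deriv}
j\,\psi_j'(u)\ge(j+1)\,m_{j+1}.
\end{equation}
So $m_2<\infty$, and letting $u\downarrow0$ shows that $m_k\le m_2$ for all $k\ge2$. By Jensen's inequality $\psi_k(ub_k)\le m_2b_k\,u/(1-u)$ for these $k$. Since $\sum_{k\ge j+2}b_k=O((1-c)^2)$, the discarded terms are negligible, and \eqref{deriv} is an equality for every $u\in(0,1)$. Thus $\psi_j$ is linear, which means that $K_j$ is Poisson, and $jm_j=(j+1)m_{j+1}$.
\end{proof}

\section{Further Remarks}

\subsection{Checking the GEM case}
For GEM$(0,\theta)$, formula \eqref{mom1} and the Poisson moments give
\[
C_r(s)=\frac{\theta^{r-1}\,\Gamma(s)^r}{r!\,\Gamma(rs)}
\]
for positive integers $s$. The same holds for all $s>0$ by Lemma \ref{lmm:muntz}, because $\Gamma(s)^r/\Gamma(rs)$ is a Dirichlet integral and so is bounded on $\Re s>1/2$. Stirling's formula and $\Gamma(s)\sim1/s$ as $s\downarrow0$ now give
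\[
\frac1r\log C_r(\rho/r)\to1+\log(\theta/\rho).
\]
On the other hand $M(t)=\theta/(\theta+t)$, so $h(t)=\log(\theta/t)$ and $\Psi(\rho)/\rho=1+\log(\theta/\rho)$, as \eqref{key} requires.

\subsection{Infinite-server queues}
Proposition \ref{prp:key} and Lemma \ref{lmm:erg} never use the relation $B=1-W$. Suppose that customer $k$ arrives at time $\xi_1+\cdots+\xi_{k-1}$ and stays for a time $\zeta_k$, where the pairs $(\xi_k,\zeta_k)\in(0,\infty)\times[0,\infty)$ are i.i.d. With $W_k=e^{-\xi_k}$, $B_k=e^{-\zeta_k}$ and $\eps_k=1$, this customer leaves at time $-\log Z_k$. So \eqref{inversion}, with $-\log x_k$ the $k$th departure time, recovers the interarrival distribution from one unlabelled stream of departures. No moments are needed, and $\xi_k$ and $\zeta_k$ may be dependent. Questions of this kind for independent service times go back to Kendall and Lewis \cite{KL} and Vere-Jones \cite{VJ}.

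\subsection{Limits of the results}
Corollary \ref{crl:sing} does not extend to all regenerative partitions. For fixed $0<\alpha<1$, the two-parameter $(\alpha,\theta)$ partitions with $\theta\ge0$ are regenerative \cite{GP}, yet their distributions are mutually absolutely continuous as $\theta$ varies \cite[Proposition 14]{PiYor}. The number of empty boxes below the sample maximum does not determine $H$ either, since it is geometric$(1/2)$ whenever $H\ed1-H$ \cite[\S7]{GIM}.

Two questions are not settled here. The proof of Theorem \ref{thm:main} uses infinitely many counts, and it leaves open whether the distribution of $K_1$ alone determines that of $H$. It also uses moments of all orders. Theorem \ref{thm:cov} shows that joint moments of order two are insufficient, but does not decide whether those of order three suffice.

\appendix
\section{Zeros of bounded analytic functions}

\begin{lemma}\label{lmm:muntz}
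A bounded analytic function on the half-plane $\Re s>1/2$ which vanishes on a M\"untz set is identically zero.
\end{lemma}

\begin{proof}
The map $s\mapsto(s-3/2)/(s+1/2)$ takes the half-plane conformally onto the unit disc. It sends an integer $j\ge2$ to a point $z_j$ with $1-|z_j|=2/(j+1/2)$. The zeros $z$ of a bounded analytic function on the disc, other than the zero function, satisfy the Blaschke condition $\sum(1-|z|)<\infty$ \cite[Theorem 15.23]{Rudin}. This condition fails for the image of a M\"untz set.
\end{proof}

\end{document}
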